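\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{plainstmt}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}
\newcommand{\nextpart}[1]{\par\medskip\noindent\textbf{(#1).}\ }

\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\LL}{\mathbf L\Lambda}
\newcommand{\vg}{\varGamma'_{\mathcal I}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
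\newcommand{\sHom}{\mathcal H\mathit{om}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\title{Local Homology and Cohomology without Proregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the scope of Greenlees--May duality. For any quasi-coherent ideal
$\cI$ on any scheme $X$, there is a sheafified adjunction, on the whole derived
category of $\cO_X$-modules, between derived $\cI$-torsion and derived
$\cI$-adic completion if and only if the tower $(\cO_X/\cI^n)$ is locally
pro-perfect. The same condition is necessary and sufficient for the duality over
a commutative ring.

The duality was previously known for weakly proregular ideals. We show that weak
proregularity is necessary for ideals with at most two generators, and that it is
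not necessary for ideals with three or more. Both facts are instances of a sharp
bound on the degrees in which Koszul homology can fail to be essentially null when
the duality holds.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a necessary and sufficient condition, Theorem (0.2), for local
cohomology to be left adjoint to derived completion, and then, in Theorem (0.3),
compares that condition with weak proregularity.

The adjunction originates in work of Matlis and of Greenlees and May \cite{GM}.
Alonso, Jerem\'ias and Lipman \cite[Thm.\,(0.3)]{AJL} proved a sheafified version
for a proregularly embedded closed subscheme of a quasi-compact separated scheme,
with the second variable restricted to complexes having quasi-coherent homology.
Weak proregularity, a condition going back to Grothendieck, was named in the
Correction to \cite{AJL}. After work of Schenzel \cite{Sc}, the duality was proved
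for all weakly proregular ideals of commutative rings by Porta, Shaul and Yekutieli
\cite[Erratum, Thm.\,9]{PSY}. Vyas and Yekutieli \cite[Introduction]{VY} record
this as the most general condition under which the adjunction is known, and we know
of no later improvement.

Several neighboring statements are \emph{equivalent} to weak proregularity. Among
them are the idempotence of derived torsion, and the agreement of derived torsion
or completion with its \v Cech counterpart (\cite{Sc}, \cite{VY}, \cite{P},
\cite{Y}). One might expect the same of the duality itself. That expectation turns
out to be right for two generators and wrong for three.

\medskip
Here is the notation. Rings are commutative. A \emph{tower} is an inverse system
indexed by the positive integers. Let $(X,\cO)$ be a ringed space, $\D(X)$ the
unbounded derived category of all $\cO$-modules, and $\cI$ an $\cO$-ideal. The functor
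\[
\vg\cE:=\varinjlim_n\sHom(\cO/\cI^n,\cE)
\]
has a right-derived functor $\R\vg$, with a natural map
$\gamma\colon\R\vg\cE\to\cE$. For $\cF\in\D(X)$, with K-flat resolution
$\cP\to\cF$, set
\[
\LL_\cI\cF:=\R\varprojlim_n\,(\cP/\cI^n\cP),
\]
and let $\lambda\colon\cF\to\LL_\cI\cF$ be the natural map. If $X$ is a
quasi-compact separated scheme, $\cI$ is quasi-coherent and of finite type, and
$\cF\in\D_{\rm qc}(X)$, then this is the left-derived completion of \cite{AJL}. If
$X$ is a point, so that we have just a ring $A$ and an ideal $I$, we recover the
usual derived functors $\R\Gamma_I$ and $\LL_I$ on $\D(A)$. (See (1.5).)

\begin{plainstmt}{Definition (0.1)}
A tower $(Y_n)$ in $\D(X)$ or $\D(A)$ is \emph{pro-perfect} if for each $n$ there
is an $m\ge n$ such that $Y_m\to Y_n$ factors through a perfect complex. An ideal
$I\subset A$ is \emph{pro-perfect} if the tower $(A/I^n)$ is so in $\D(A)$.
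\end{plainstmt}

\begin{stmt}{Theorem (0.2)}
For any scheme $X$ and any quasi-coherent $\cO_X$-ideal $\cI$, the following are
equivalent.
\begin{enumerate}
\item[\rm(1)] $X$ is covered by affine open sets $U$ for which the ideal
$\Gamma(U,\cI)$ is pro-perfect.
\item[\rm(2)] The ideal $\Gamma(U,\cI)$ is pro-perfect for every affine open
$U\subset X$.
\item[\rm(3)] There is a bifunctorial isomorphism
\[
\R\sHom^\bullet(\R\vg\cE,\cF)\iso\R\sHom^\bullet(\cE,\LL_\cI\cF)
\qquad\bigl(\cE,\cF\in\D(X)\bigr).
\]
\item[\rm(4)] The functor $\R\vg\colon\D(X)\to\D(X)$ commutes with direct sums.
\item[\rm(5)] For every affine open $U=\Spec A\subset X$, with $I:=\Gamma(U,\cI)$,
the functor $\R\Gamma_I$ is left adjoint to $\LL_I$ on $\D(A)$.
\end{enumerate}
When these hold, the isomorphism in {\rm(3)} can be chosen so that it carries the
map out of $\R\sHom^\bullet(\cE,\cF)$ induced by $\gamma$ to the one induced by
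$\lambda$.
\end{stmt}

For a sequence $\bt=(t_1,\dots,t_\mu)$ in $A$, put $\bt^n:=(t_1^n,\dots,t_\mu^n)$.
The Koszul homology modules $H_i(\bt^n;A)$ form a tower. A tower is
\emph{essentially null} if each of its terms receives the zero transition map from
some later term. Set
\[
\Delta(\bt):=\{\,i>0\mid \text{the tower }(H_i(\bt^n;A))_n
\text{ is not essentially null}\,\}.
\]
The sequence $\bt$, and the ideal $\bt A$, are \emph{weakly proregular} if
$\Delta(\bt)$ is empty. This depends only on the radical of $\bt A$
\cite[Cor.\,6.2]{PSY}. A weakly proregular ideal is pro-perfect, see (1.1). Our
principal result measures the failure of the converse.

\begin{stmt}{Theorem (0.3)}
{\rm(a)} Let $\bt$ be a sequence of length $\mu$ in a ring $A$. If $\bt A$ is
pro-perfect but not weakly proregular, then
\[
\min\Delta(\bt)+\max\Delta(\bt)<\mu .
\]

{\rm(b)} Let $j\ge1$ and $\mu>2j$ be integers, and let $k$ be a nonzero ring. Then
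there exist a $k$-algebra $A$ and a sequence $\bt$ of length $\mu$ in $A$ such that
$\bt A$ is pro-perfect and $\Delta(\bt)=\{j\}$.
\end{stmt}

Since the left side of the inequality in (a) is at least $2$, the two Theorems give:

\begin{stmt}{Corollary (0.4)}
For an ideal $I\subset A$ generated by at most two elements, $\R\Gamma_I$ is left
adjoint to $\LL_I$ if and only if $I$ is weakly proregular.

For each $\mu\ge3$ there is an ideal $I\subset A$ generated by $\mu$ elements which
is not weakly proregular, but for which $\R\Gamma_I$ is left adjoint to $\LL_I$ and
the duality {\rm(0.2)(3)} holds on $\Spec A$.
\end{stmt}

Theorem (0.2) is proved in \S\S1--2. Part (a) of Theorem (0.3) is proved in \S3, by
a trace argument. Part (b) is proved in \S4, which uses only (1.1) and can be read
first.

\begin{plainstmt}{Remarks (0.5)}
\textbf{(a)} The implication $(1)\Rightarrow(3)$ contains \cite[Thm.\,(0.3)]{AJL}.
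It removes the hypotheses that $X$ be quasi-compact and separated and that $\cF$
have quasi-coherent homology, and by (0.3)(b) it strictly weakens the hypothesis on
the ideal. Necessity is proved for the ring-theoretic form
\cite[$(0.3)_{\rm aff}$]{AJL} and for the sheaf-theoretic form with $\cF$
arbitrary. We make no claim of necessity when (3) is assumed only for
$\cF\in\D_{\rm qc}(X)$.

\textbf{(b)} If torsion and completion are \emph{defined} by means of the \v Cech
complex, they are adjoint for formal reasons, for every finitely generated ideal
\cite[\S2]{Y}. That version of completion is available on any ringed site
\cite[Tag 0995]{St}. For an ideal which is not weakly proregular those functors
differ from $\R\Gamma_I$ and $\LL_I$ \cite{P}, so that adjunction is not the one
considered here.

\textbf{(c)} Pro-perfectness depends only on the $I$-adic topology, and it forces
that topology to come from a finitely generated ideal. Indeed, suppose
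$A/I^m\to A/I$ factors through a perfect complex $Q$. The map $Q\to A/I$ lifts to
$A/J$ for some finitely generated $J\subset I$. The resulting map $A/I^m\to A/J$
sends $1$ to the class of some $a\in 1+I$, whence $I^m\subset J+(a-1)A\subset I$.

\textbf{(d)} The second form \cite[(0.3)(bis)]{AJL} of the duality includes the
assertion that $\gamma$ induces an isomorphism
$\R\Hom^\bullet(E,\LL_IF)\to\R\Hom^\bullet(\R\Gamma_IE,\LL_IF)$. For the ideals in
(0.3)(b) this cannot hold for all $E,F\in\D(A)$. Otherwise adjunction would give
$\R\Gamma_I\R\Gamma_I\cong\R\Gamma_I$, so that $\Gamma_I$ would take injective
modules to $\Gamma_I$-acyclic ones, and $I$ would be weakly proregular by
\cite[Thm.\,0.3]{VY}.

\textbf{(e)} If $A$ is a coherent ring whose finitely generated ideals have finite
projective dimension, then $A/I^n$ is perfect for every finitely generated $I$. So
the duality holds for all such $I$, and by (0.3)(a) every pair of elements of $A$
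is weakly proregular.
\end{plainstmt}

\section{Pro-perfect towers}

This section collects the facts about towers that will be needed. For K-flat and
K-injective resolutions and the basic formalism of unbounded complexes we refer to
\cite{Sp}. Lower indices are homological, $H_i=H^{-i}$, and $\tau_{\ge i}Y$ is the
subcomplex $\cdots\to Y_{i+1}\to Z_i(Y)\to0$ of $Y$.

\nextpart{1.1}
A map of towers $u\colon Y\to Y'$ in an additive category is a
\emph{pro-isomorphism} if for each $n$ there are $m\ge n$ and
$v\colon Y'_m\to Y_n$ such that $vu_m$ and $u_nv$ are the transition maps. Set
\[
h_Y(M):=\varinjlim_n\Hom(Y_n,M).
\]
By Yoneda's lemma, $u$ is a pro-isomorphism iff $h_{Y'}\to h_Y$ is an isomorphism,
and $Y$ is essentially null iff $h_Y=0$. In an abelian category the essentially
null towers are closed under subobjects, quotients and extensions, and $u$ is a
pro-isomorphism iff its kernel and cokernel are essentially null. The source of a
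pro-isomorphism in $\D(A)$ is pro-perfect iff its target is.

For a tower $Y$ in $\D(A)$, the functor $h_Y$ on $\D(A)$ is homological. A short
exact sequence of towers of $A$-complexes gives a long exact sequence of such
functors. Applying this to truncations, we get:

\begin{stmt}{(1.1.1)}
Let $Y$ be a tower of $A$-complexes whose homology lies in a fixed finite range of
degrees. If all the towers $H_i(Y)$ are essentially null, then $Y$ is essentially
null in $\D(A)$. If $H_i(Y)$ is zero for $i<0$ and essentially null for $i>0$, then
the natural map $Y\to H_0(Y)$ in $\D(A)$ is a pro-isomorphism.
\end{stmt}

For $I=\bt A$, the ideals $I^n$ and $\bt^nA$ are cofinal in each other, so $I$ is
pro-perfect iff the tower $(A/\bt^nA)$ is. Thus (1.1.1), applied to Koszul
complexes, shows that a weakly proregular ideal is pro-perfect.

\nextpart{1.2}
Let $Y$ be a tower in $\D(A)$, each $Y_n$ having bounded homology. For each $n$
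choose a resolution $F=F(n)$ of $Y_n$ by free modules, with $F_i=0$ for $i\ll0$.
Let $F_{<d}$ be the subcomplex consisting of the terms of degree $<d$, and set
$\Omega_{n,d}:=\coker(F_{d+1}\to F_d)$. The map $Y_n\cong F\to\Omega_{n,d}[d]$
defines a class
\[
\varepsilon_{n,d}\in h_Y(\Omega_{n,d}[d]).
\]
For fixed $n$ these classes are the components of a single class
\[
\varepsilon_n\in h_Y\Bigl(\bigoplus_d\Omega_{n,d}[d]\Bigr),
\]
given by the map of complexes which is the projection $F_d\to\Omega_{n,d}$ in each
degree $d$.

The equivalence of (i) and (ii) below is close to Krause's description of the
homological functors that preserve direct sums \cite[\S2]{Kr}. Condition (iii)
involves only shifts of modules, which matters when we pass to sheaves.

\begin{stmt}{Lemma (1.3)}
For $Y$ as in {\rm(1.2)}, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $Y$ is pro-perfect.
\item[\rm(ii)] $h_Y$ commutes with direct sums.
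\item[\rm(iii)] For each $i$, $h_Y$ commutes with direct sums of copies of $A[i]$;
and for each $n$, $\varepsilon_{n,d}=0$ for $d\gg0$.
\end{enumerate}
\end{stmt}

\begin{proof}
Write $h=h_Y$. The map $\bigoplus h(M_\alpha)\to h(\bigoplus M_\alpha)$ is always
injective. A map from a perfect complex to a direct sum factors through a finite
subsum, so (i) implies (ii). Applying (ii) to $\varepsilon_n$ gives (iii).

Assume (iii). Let $G$ be a bounded complex of free modules with chosen bases. Call
a subcomplex \emph{finite} if it is spanned by finitely many basis elements. Any
finite set of basis elements lies in a finite subcomplex. We claim that every
$g\in h(G)$ comes from a finite subcomplex, and argue by induction on the length of
$G$. Let $d$ be the top degree of $G$. By (iii), the image of $g$ in $h(G_d[d])$
comes from $h(G'_d[d])$ for some finite subcomplex $G'$. Hence the image of $g$ in
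$h(G/G')$ comes from $h((G/G')_{<d})$. By induction it comes from $h(G''/G')$ for
some finite subcomplex $G''\supset G'$. Then $g$ vanishes in $h(G/G'')$, and the
claim follows.

Now fix $n$. For large $d$ the map $F/F_{<d}\to\Omega_{n,d}[d]$ is a
quasi-isomorphism and $\varepsilon_{n,d}=0$. So the class of the identity in
$h(Y_n)\cong h(F)$ comes from $h(F_{<d})$, and therefore from $h(Q)$ for a finite
subcomplex $Q\subset F_{<d}$. This means that some transition map $Y_m\to Y_n$
factors through $Q$.
\end{proof}

\begin{stmt}{Lemma (1.4)}
Let $(\cG_n)$ be a tower of complexes on a ringed space $X$. Suppose that for all
$U$ in a base of the topology, and all $n$, the map
$\Gamma(U,\cG_n)\to\R\Gamma(U,\cG_n)$ is an isomorphism and
$\Gamma(U,\cG_{n+1})\to\Gamma(U,\cG_n)$ is surjective in each degree. Then
$\varprojlim\cG_n\to\R\varprojlim\cG_n$ is an isomorphism.
\end{stmt}

\begin{proof}
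Let $(\cG_n)\to(\cG'_n)$ be a K-injective resolution, with injective terms, in the
category of towers of $\cO$-modules. Evaluation at $n$ and $\varprojlim$ have exact
left adjoints, so $\cG_n'$ and $\varprojlim\cG'_n$ are K-injective. The transition
maps of an injective tower are split surjective. Thus for $U$ in the base,
$(\Gamma(U,\cG_n))\to(\Gamma(U,\cG'_n))$ is a termwise quasi-isomorphism of towers
with surjective transition maps. Its limit is therefore a quasi-isomorphism.
\end{proof}

For \emph{any} tower of complexes and any open $U$, the same resolution gives the
natural exact sequences
\begin{equation}\tag{1.4.1}
0\to{\varprojlim}^1H^{i-1}(U,\cG_n)\to H^i(U,\R\varprojlim\cG_n)\to
\varprojlim H^i(U,\cG_n)\to0 .
\end{equation}

\nextpart{1.5}
If $U=\Spec A$, then $M\iso\R\Gamma(U,\widetilde M)$ for every $A$-complex $M$, and
$M\mapsto\widetilde M$ is a fully faithful functor $\D(A)\to\D(U)$; see
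\cite[\S5]{BN} or \cite[Remark (0.4)(d)]{AJL}. So Lemma (1.4) applies to
$(\cP/\cI^n\cP)$ whenever $X$ is a scheme and $\cP$ and $\cI$ are quasi-coherent. If
$\cP$ is also K-flat, we get
\[
\varprojlim\cP/\cI^n\cP\iso\LL_\cI\cP .
\]
The left side is how derived completion is computed in \cite[\S1]{AJL}. The Lemma
also applies when $X$ is a point. This justifies the comparisons made in the
Introduction.

\section{Proof of Theorem (0.2)}

Sufficiency holds on any ringed space. The maps $\psi$ and $\Phi$ below, and the
reduction of the duality to their being isomorphisms, are taken from
\cite[\S2]{AJL}. The proof that they are isomorphisms makes no use of Koszul
complexes or of boundedness.

\begin{stmt}{Proposition (2.1)}
Let $(X,\cO)$ be a ringed space and $\cI$ an $\cO$-ideal. Suppose that $X$ is
covered by open sets $U$ such that the tower $((\cO/\cI^n)|_U)$ is pro-perfect in
$\D(U)$. Then there are functorial isomorphisms
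\[
\psi\colon\cF\Lotimes\R\vg\cO\iso\R\vg\cF,\qquad
\Phi\colon\LL_\cI\cF\iso\R\sHom^\bullet(\R\vg\cO,\cF)
\qquad\bigl(\cF\in\D(X)\bigr)
\]
such that $\gamma_\cF\circ\psi$ and $\Phi\circ\lambda$ are the maps induced by
$\gamma_\cO\colon\R\vg\cO\to\cO$.
\end{stmt}

\begin{proof}
Fix an injective resolution $\cO\to\cJ$, and put
\[
\cC_n:=\sHom(\cO/\cI^n,\cJ)\subset\cJ,\qquad
\cC:=\textstyle\bigcup_n\cC_n\cong\R\vg\cO .
\]
Let $\cP\to\cF$ be a K-flat resolution, and let $\theta\colon\cP\otimes\cJ\to\cG$ be
a K-injective resolution with injective terms. Then $\cG\cong\cF$ in $\D(X)$. For any
complex $\cQ$, the map $\theta$ induces maps of complexes
\begin{align*}
a(\cQ)&\colon\cP\otimes\sHom^\bullet(\cQ,\cJ)\to\sHom^\bullet(\cQ,\cG),\\
b(\cQ)&\colon\cP\otimes\cQ\to\sHom^\bullet\bigl(\sHom^\bullet(\cQ,\cJ),\cG\bigr).
\end{align*}
All four functors of $\cQ$ preserve quasi-isomorphisms, so $a$ and $b$ are maps of
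triangulated functors on $\D(X)$, and likewise on $\D(U)$ for any open $U$. They are
isomorphisms for $\cQ=\cO$, hence for all perfect $\cQ$.

Take $\cQ=\cQ_n:=\cO/\cI^n$. Suppose that over $U$ the transition map factors as
$\cQ_m\xrightarrow{f}\cQ'\xrightarrow{g}\cQ_n$ with $\cQ'$ perfect. If $S$ and $S'$
denote the source and target functors of $b$, then
\[
v:=S(g)\circ b(\cQ')^{-1}\circ S'(f)\colon S'(\cQ_m)\to S(\cQ_n)
\]
is as required in (1.1). Thus over each $U$ in the given covering, the map of towers
\begin{equation}\tag{2.1.1}
b(\cQ_n)\colon\cP/\cI^n\cP\to\sHom^\bullet(\cC_n,\cG)
\end{equation}
is a pro-isomorphism in $\D(U)$. Dually, the map of direct systems $a(\cQ_n)$ is
invertible over $U$ up to transition maps. Homology commutes with $\varinjlim$, so
\[
\psi:=\varinjlim a(\cQ_n)\colon\cP\otimes\cC\to\vg\cG
\]
is a quasi-isomorphism.

Pro-isomorphisms of towers of abelian groups induce isomorphisms on $\varprojlim$
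and $\varprojlim^1$. By (1.4.1), applied to all open subsets of the sets $U$, the
functor $\R\varprojlim$ takes (2.1.1) to an isomorphism. Lemma (1.4) applies to the
target of (2.1.1): for every open $V$, the sections of $\sHom^\bullet(\cC_n,\cG)$
over $V$ compute
\[
\R\Hom^\bullet_V(\cC_n,\cG)=\R\Gamma\bigl(V,\R\sHom^\bullet(\cC_n,\cG)\bigr),
\]
and the transition maps are surjective on sections because $\cC_n\subset\cC_{n+1}$
and the terms of $\cG$ are injective. So we have an isomorphism
\[
\Phi\colon\LL_\cI\cF\iso\R\varprojlim\sHom^\bullet(\cC_n,\cG)
\cong\varprojlim\sHom^\bullet(\cC_n,\cG)=\sHom^\bullet(\cC,\cG).
\]

A map of K-flat complexes $\cP\to\cP'$ induces a map $\cG\to\cG'$, unique up to
homotopy, which is compatible with $\theta$ and $\theta'$ up to homotopy. These
homotopies induce homotopies of the direct systems and towers above. Hence $\psi$
and $\Phi$ are functorial on the homotopy category of K-flat complexes, and so on
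its localization $\D(X)$.

Finally, $\gamma_\cF\circ\psi$ is represented by the restriction of $\theta$ to
$\cP\otimes\cC$, and $\Phi\circ\lambda$ by the composition
$\cP\to\sHom^\bullet(\cJ,\cG)\to\sHom^\bullet(\cC,\cG)$. These represent the maps
induced by $\gamma_\cO$.
\end{proof}

\nextpart{2.2}
Under the hypothesis of (2.1) we obtain bifunctorial isomorphisms
\begin{align*}
\R\sHom^\bullet(\R\vg\cE,\cF)
&\cong\R\sHom^\bullet(\cE\Lotimes\R\vg\cO,\cF)\\
&\cong\R\sHom^\bullet\bigl(\cE,\R\sHom^\bullet(\R\vg\cO,\cF)\bigr)
\cong\R\sHom^\bullet(\cE,\LL_\cI\cF).
\end{align*}
By the last assertion of (2.1), their composition carries the map induced by
$\gamma$ to the map induced by $\lambda$. This proves $(1)\Rightarrow(3)$ and the
final statement of Theorem (0.2). The case of a one-point space proves
$(2)\Rightarrow(5)$.

Applying $H^0\R\Gamma(X,-)$ to (3) shows that $\R\vg$ is a left adjoint, so
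$(3)\Rightarrow(4)$. Similarly, (5) implies that
$H^0\R\Gamma_I=h_{(A/I^n)}$ commutes with direct sums, so $(5)\Rightarrow(2)$ by
Lemma (1.3). The implication $(2)\Rightarrow(1)$ is trivial.

\nextpart{2.3}
It remains to prove $(4)\Rightarrow(2)$. The functor $\R\vg$ commutes with
restriction to open sets, and every complex on an open set extends by zero to $X$.
So we may assume that $X=\Spec A$ and $\cI=\widetilde I$. We verify (1.3)(iii) for
$h:=h_{(A/I^n)}$.

Let $M\in\D(A)$ and let $\widetilde M\to\cJ$ be a K-injective resolution. For
$f\in A$ the open set $X_f$ is quasi-compact, so by (1.5)
\begin{equation}\tag{2.3.1}
H^0\Gamma(X_f,\vg\cJ)=\varinjlim_n\Hom_{\D(X_f)}(\cO/\cI^n,\widetilde M)
=\varinjlim_n\Hom_{\D(A)}(A/I^n,M_f)=h(M_f).
\end{equation}
Thus $\cH^0\R\vg\widetilde M$ is the sheaf associated to $X_f\mapsto h(M_f)$.

Let $(M_\alpha)$ be a family of \emph{modules}, and let
$\widetilde M_\alpha\to\cJ_\alpha$ and $\bigoplus\cJ_\alpha\to\cJ$ be injective
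resolutions vanishing in negative cohomological degrees. By (4), the map
$\bigoplus\vg\cJ_\alpha\to\vg\cJ$ is a quasi-isomorphism. The terms of both
complexes are filtered direct limits of flabby sheaves. They are therefore
$\Gamma(X,-)$-acyclic, since cohomology on $X$ commutes with filtered direct limits
\cite[Thm.\,8]{Ke}. So the map remains a quasi-isomorphism on global sections, and
(2.3.1) gives
\[
\textstyle\bigoplus h(M_\alpha[i])\iso h\bigl(\bigoplus M_\alpha[i]\bigr)
\qquad(i\in\Z).
\]
This includes the first half of (1.3)(iii).

For a module $M$, apply $h$ to the telescope sequence
$0\to\bigoplus_\N M\to\bigoplus_\N M\to M_f\to0$. By what was just shown,
$h(M_f[i])=h(M[i])_f$. Hence $\cH^0\R\vg\widetilde M[i]$ is the quasi-coherent sheaf
associated to $h(M[i])$. Using (4) once more, we get
\[
\cH^0\R\vg\Bigl(\bigoplus_d\widetilde\Omega_{n,d}[d]\Bigr)
\cong\bigoplus_d h(\Omega_{n,d}[d])^\sim .
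\]
By (2.3.1) the class $\varepsilon_n$ defines a global section of this sheaf, whose
components are the $\varepsilon_{n,d}$. Since $X$ is quasi-compact, almost all of
them vanish. This is the second half of (1.3)(iii), and Theorem (0.2) is proved.
\qed

\section{Traces and Koszul homology}

In this section we prove Theorem (0.3)(a). It can be viewed as an analogue, for
towers, of a consequence of J\o rgensen's amplitude inequality \cite{J}: a bounded
local DG algebra, finite over a noetherian ring, has no higher homology if its $H_0$
is perfect over it. In the absence of noetherian hypotheses we use traces of perfect
complexes (cf.\ \cite[\S8]{I}).

Let $K$ be a graded-commutative DG $A$-algebra which is bounded and free as an
$A$-complex. Write $\otimes$ for $\otimes_A$. For a complex $Q$, a class
$\xi\in H_i(Q\otimes K)$ defines a map in $\D(A)$
\[
\widehat\xi\colon K[i]\to Q\otimes K,\qquad a\mapsto\xi a .
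\]
This construction is natural for maps of complexes $Q\to Q'$. Since $K$ is K-flat,
it is also natural for maps in $\D(A)$.

\begin{stmt}{Lemma (3.1)}
Let $Q$ be perfect, let $\varphi\colon Q\to K$ be a map in $\D(A)$, and let
$\xi\in H_i(Q\otimes K)$. If $\widehat\xi\circ\varphi[i]=0$, then $\xi$ is
annihilated by the composition
$Q\otimes K\xrightarrow{\varphi\otimes1}K\otimes K\to K$.
\end{stmt}

\begin{proof}
We may assume that $Q$ is a bounded complex of finitely generated projectives, that
$\varphi$ is a map of complexes, and that $\xi$ is a cycle. Let $Q^\vee$ be the dual
of $Q$, and consider the trace map
\[
\operatorname{tr}\colon\Hom^\bullet(Q,Q\otimes K)\cong Q\otimes K\otimes Q^\vee\to K .
\]
View $\varphi$ as a $0$-cycle of $K\otimes Q^\vee$, and form
$\xi\otimes\varphi\in Q\otimes K\otimes K\otimes Q^\vee$. If we multiply the two
factors $K$ and then contract $Q$ with $Q^\vee$, we obtain the trace of the map
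$q\mapsto\xi\varphi(q)$. If we contract first and then multiply, we obtain the image
of $\xi$ in $K$, because $K$ is graded-commutative. So these two cycles are equal. By
hypothesis $q\mapsto\xi\varphi(q)$ is null-homotopic, so its trace is a boundary.
\end{proof}

\nextpart{3.2}
Suppose now that $\bt A$ is pro-perfect and that $j:=\min\Delta(\bt)$ exists. Let
$K_m$ be the Koszul DG algebra on $\bt^m$. It lies in degrees $0,\dots,\mu$, and the
transition maps are maps of DG algebras. Set
\[
N_m:=\tau_{\ge j}K_m\ \subset\ N'_m:=\ker(K_m\to A/\bt^mA).
\]
The homology of $N'_m/N_m$ consists of the $H_i(K_m)$ with $0<i<j$, so $N\to N'$ is
a pro-isomorphism in $\D(A)$, by (1.1.1). The towers $(K_m)$ and $(A/\bt^mA)$ are
pro-perfect. By (1.3) and the five lemma $N'$ is pro-perfect, and hence \emph{$N$ is
pro-perfect.}

Fix $n$ and write $K:=K_n$. For $m\ge n$ set $Y_m:=N_m\otimes K$, and let $\rho_m$ be
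the natural composition
\[
\rho_m\colon Y_m\to N'_m\otimes K\to K_m\otimes K\to K .
\]

\begin{stmt}{Lemma (3.3)}
For $i\ge\mu$, the tower $(\ker H_i(\rho_m))_m$ is essentially null.
\end{stmt}

\begin{proof}
The first of the three maps in $\rho_m$ induces pro-isomorphisms on homology. The
second is injective on $H_i$, because $H_{i+1}((A/\bt^mA)\otimes K)=0$.

The third map has the section $a\mapsto1\otimes a$, with cokernel
$(K_m/A)\otimes K$. Filter this cokernel by the degree $p=1,\dots,\mu$ of the first
factor. The subquotients are sums of copies of $K[p]$. On them, the transition from
$m+n$ to $m$ is diagonal, with entries in $\bt^nA$, and $\bt^nA$ annihilates
$H_*(K)$. So the homology of the cokernel is essentially null, and the third map also
induces pro-isomorphisms on homology.
\end{proof}

\begin{stmt}{Lemma (3.4)}
Let $i$ be an integer such that the towers $H_l(Y)$ are essentially null for all
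$l\ge i+j$. Then $H_i(\rho_m)=0$ for $m\gg n$.
\end{stmt}

\begin{proof}
Choose $m$ such that the transition map factors in $\D(A)$ as
$N_m\xrightarrow{f}Q\xrightarrow{g}N_n$, with $Q$ perfect. Let $\iota\colon N_n\to K$
be the inclusion, and put $\varphi:=\iota g$. By (1.1.1) there is an $m'\ge m$ such
that $\tau_{\ge i+j}Y_{m'}\to\tau_{\ge i+j}Y_m$ vanishes in $\D(A)$.

Let $\eta\in H_i(Y_{m'})$, and let $\xi\in H_i(Q\otimes K)$ be its image under the
transition map followed by $f\otimes1$. By naturality, $\widehat\xi\circ\varphi[i]$
is the composition
\[
Q[i]\xrightarrow{g[i]}N_n[i]\xrightarrow{\widehat\eta\,\circ\,\iota[i]}Y_{m'}
\longrightarrow Y_m\xrightarrow{f\otimes1}Q\otimes K .
\]
The complex $N_n[i]$ vanishes in degrees $<i+j$, so the second arrow factors through
$\tau_{\ge i+j}Y_{m'}$. The composition is therefore zero. By Lemma (3.1) the image
of $\xi$ in $H_i(K)$ vanishes, and that image is $H_i(\rho_{m'})(\eta)$.
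\end{proof}

\begin{proof}[Proof of Theorem \textup{(0.3)(a)}]
For $l>\mu$ we have $H_l(K)=0$, so $H_l(Y)$ is essentially null by (3.3). Since
$j\ge1$, Lemma (3.4) applies with $i=\mu$. Together with (3.3), it shows that
$H_\mu(Y)$ is essentially null as well. Hence (3.4) applies to every $i\ge\mu-j$.

If also $i\ge j$, then the transition map $H_i(K_m)\to H_i(K_n)$ factors as
\[
H_i(K_m)=H_i(N_m)\to H_i(Y_m)\xrightarrow{H_i(\rho_m)}H_i(K_n),
\]
and so vanishes for $m\gg n$. As $n$ was arbitrary, $i\notin\Delta(\bt)$. Thus every
$i\in\Delta(\bt)$ satisfies $i<\mu-j$.
\end{proof}

\section{Pro-perfect ideals which are not weakly proregular}

In this section we prove Theorem (0.3)(b). Fix $k$, $j\ge1$ and $\mu\ge2j+1$.

We will find a ring $A$, and Koszul $j$-cycles $c_n$ on $\bt^n$, such that the cones
of multiplication by the $c_n$ form a tower with essentially null higher homology.
The cones are perfect, so $\bt A$ will be pro-perfect. The cycle $c_{n+1}$ will map
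to $\zeta_nc_n$, where $\zeta_n^2=0$ but no product $\zeta_1\cdots\zeta_n$ vanishes
modulo $\bt A$.\footnote{Truncated polynomial rings in infinitely many variables are
a familiar source of tensor-nilpotent objects; see \cite{N}.}

We first arrange for the cones to have essentially null \emph{positive} homology over
a square-zero DG ring in non-positive degrees. We then kill the negative homology of
that DG ring. The latter process preserves the property of the cones, and it produces
an ordinary ring.

\nextpart{4.1}
Let
\[
B:=k[z_1,z_2,\dots]/(z_1^2,z_2^2,\dots),\qquad R:=B[x_1,\dots,x_\mu].
\]
By a \emph{monomial} we mean a product of distinct $z_i$, possibly empty. Its
\emph{size} is the sum of the indices of its factors. For $a\ge0$ let
$\fb_a\subset B$ be the ideal generated by the monomials in $z_1,\dots,z_a$ of size
$\ge a$, and set $L_a:=B/\fb_a$. A generator of $\fb_{a+1}$ either involves $z_{a+1}$
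or lies in $\fb_a$. So multiplication by $z_{a+1}$ defines a map
\[
s\colon L_{a+1}\to L_a .
\]
A monomial in $z_1,\dots,z_a$ has size at most $a(a+1)/2$. Therefore
\begin{equation}\tag{4.1.1}
z_{a+1}\cdots z_{a'}\,\fb_{a'}=0\qquad\text{whenever }a'>a(a+1)/2 .
\end{equation}

For $\alpha\in\Z^\mu$ write $|\alpha|:=\sum\alpha_i$, and for
$S\subset[\mu]:=\{1,\dots,\mu\}$ let $\mathbf 1_S\in\Z^\mu$ be the characteristic
vector of $S$. Put $\mathbf 1:=\mathbf 1_{[\mu]}$. Define an $R$-module
\[
M:=\bigoplus_{\alpha\in\Z^\mu}M_\alpha,\qquad
M_\alpha:=\begin{cases}L_{|\alpha|}&\text{if all }\alpha_i\ge0,\\
0&\text{otherwise,}\end{cases}
\]
by letting $x_i\colon M_\alpha\to M_{\alpha-\mathbf 1_{\{i\}}}$ be $s$ when both
indices have non-negative entries, and zero otherwise. These operators commute.

Let $K_n$ now denote the Koszul DG $R$-algebra on $\bx^n=(x_1^n,\dots,x_\mu^n)$, with
its usual basis $(e_S)_{S\subset[\mu]}$. The transition map $\pi\colon K_m\to K_n$
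multiplies $e_S$ by $\prod_{i\in S}x_i^{m-n}$. Let $u_n$ be the class of $1$ in
$M_{(n-1)\mathbf 1}=L_{\mu(n-1)}$. It is annihilated by each $x_i^n$, so
\[
c_n:=e_{[\mu]}\otimes u_n\in K_n\otimes_RM
\]
is a cycle. Moreover
\begin{equation}\tag{4.1.2}
\pi(c_{n+1})=\zeta_nc_n,\qquad\text{where }\ 
\zeta_n:=z_{\mu(n-1)+1}\cdots z_{\mu n}.
\end{equation}

For a tower $Y$ of $R$-modules or $R$-complexes, let $Y^\zeta$ be the tower with the
same terms, in which $Y_{n+1}\to Y_n$ has been multiplied by $\zeta_n$. This operation
is exact and preserves essential nullity. So it preserves pro-isomorphisms of towers
of modules. Since $\zeta_n^2=0$, \emph{the tower $(Y^\zeta)^\zeta$ is always
essentially null.}

\begin{stmt}{Lemma (4.2)}
Write $E_q$ for the tower $(H_q(K_n\otimes_RM))_n$.
\begin{enumerate}
\item[\rm(a)] Multiplication by the $c_n$ is a pro-isomorphism
$(R/\bx^nR)^\zeta\to E_\mu$.
\item[\rm(b)] $E_q$ is essentially null for $1<q<\mu$.
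\item[\rm(c)] $E_q^\zeta$ is essentially null for all $q>0$.
\end{enumerate}
\end{stmt}

\begin{proof}
As a tower of $B$-complexes, $(K_n\otimes_RM)$ is the direct sum over
$\beta\in\Z^\mu$ of the towers
\[
C_n(\beta):=\bigoplus_{S\subset[\mu]}e_S\otimes M_{\beta+n\mathbf 1_S}.
\]
Put $b:=|\beta|$ and $S_\beta:=\{\,i\mid\beta_i<0\,\}$. If some $\beta_i<-n$ then
$C_n(\beta)=0$. Otherwise
\[
C_n(\beta)=\bigoplus_{S\supset S_\beta}e_S\otimes L_{b+n|S|}.
\]
Here the differential is $\partial\otimes s^n$, where
$\partial e_S=\sum_{i\in S\setminus S_\beta}\pm e_{S\setminus\{i\}}$ with the Koszul
signs, and the transition from $m$ to $n$ is $1\otimes s^{(m-n)q}$ in degree $q$.

\emph{Suppose $S_\beta\ne[\mu]$.} The complex
$(\bigoplus_{S\supset S_\beta}\Z e_S,\partial)$ is then contractible, so it is a
direct sum of complexes $\Z\xrightarrow{1}\Z$. This decomposition does not depend on
$n$. Hence, for $n\ge\max(-\beta_i)$, the tower $C_n(\beta)$ is a direct sum of towers
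of two-term complexes
\[
L_{b+nq}\xrightarrow{\ s^n\ }L_{b+n(q-1)}\qquad\text{in degrees }q,\ q-1,
\]
where $|S_\beta|<q\le\mu$. Let $q\ge2$ and $m\ge2n$. The transition map in degree $q$
annihilates the kernel of $s^m$, because $(m-n)q\ge m$. The transition map in degree
$q-1$ lands in the image of $s^n$, because $(m-n)(q-1)\ge n$. So the summands with
$q\ge2$, taken together over all $\beta$, have essentially null homology. A summand
with $q=1$ occurs only if $S_\beta$ is empty, so that $b\ge0$. Its only homology in
positive degrees is
\begin{equation}\tag{4.2.1}
H_1=\ker(s^n\colon L_{b+n}\to L_b).
\end{equation}

\emph{Suppose $S_\beta=[\mu]$.} Then $C_n(\beta)$ is concentrated in degree $\mu$.
With the preceding case, this proves (b). Writing $\beta=-\mathbf 1-\delta$, we see
that the sum of these $C_n(\beta)$ is
\[
V_n:=\bigoplus_{\delta\in\{0,\dots,n-1\}^\mu}L_{\mu(n-1)-|\delta|}.
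\]
The tower $V$ is a direct summand of $E_\mu$, with essentially null complement. The
map in (a) goes into $V_n$: with $a:=\mu(n-1)$, it sends the summand $Bx^\delta$ of
$R/\bx^nR$ to the summand indexed by $\delta$, by way of
$B\to L_a\xrightarrow{s^{|\delta|}}L_{a-|\delta|}$.

Given $n$, choose $m$ with $\mu(m-n)>a(a+1)/2$. For
$\delta\in\{0,\dots,n-1\}^\mu$ we have $a':=\mu(m-1)-|\delta|\ge\mu(m-n)$. By (4.1.1),
multiplication by $z_{a+1}\cdots z_{a'}x^\delta$ is a well-defined map
$L_{a'}\to Bx^\delta$. These maps, together with zero on the other summands, give a map
$v\colon V_m\to R/\bx^nR$. Its compositions with multiplication by $c_m$ and by $c_n$
are the transition maps of $(R/\bx^nR)^\zeta$ and of $V$, respectively. This proves
(a).

For $q>1$, assertion (c) follows from (a) and (b), since a twice-twisted tower is
essentially null. For $q=1$ we must treat the modules (4.2.1), uniformly in $b\ge0$.
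Given $n$, put $p:=\mu(n-1)+1$ and $m:=\mu n$. Then $n\le p\le m$, $\;n<m$, and $z_p$
divides $\zeta_n$. So it suffices to show that $z_ps^{m-n}$ annihilates the kernel of
$s^m\colon L_{b+m}\to L_b$.

The map $s^m$ is multiplication by $z_{b+1}\cdots z_{b+m}$, and $\fb_b$ is generated by
monomials in $z_1,\dots,z_b$. So the kernel is spanned over $k$ by the monomials $w$
which either lie in $\fb_b$ or are divisible by some $z_i$ with $b<i\le b+m$. For such
a $w$ we need
\[
z_p\,z_{b+n+1}\cdots z_{b+m}\,w\in\fb_{b+n}.
\]
This product is zero if $p>b+n$, or if $w$ is divisible by some $z_i$ with
$b+n<i\le b+m$. In the remaining case $p\le b+n$, and $w$ is divisible by a monomial
$w'$ in $z_1,\dots,z_{b+n}$ of size $\ge b$. Then $z_pw'$ is either zero or a monomial
in $z_1,\dots,z_{b+n}$ of size $\ge b+p\ge b+n$, so it lies in $\fb_{b+n}$.
\end{proof}

\nextpart{4.3}
Let $M':=M[j-\mu]$ be $M$ placed in the negative homological degree $j-\mu$. Let
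\[
W:=R\oplus M'
\]
be the graded-commutative DG ring with $M'\cdot M'=0$ and zero differential. We give
it a second grading, by \emph{weight}, in which $R$ has weight $0$ and $M'$ has weight
$1$. We regard $R=W/M'$ as a $W$-algebra.

The next Lemma is Tate's process of adjoining variables to kill cycles \cite{T},
carried out in negative degrees, as in the construction of Sullivan models. (Flatness
over DG rings in non-positive degrees is studied in \cite[\S4.1]{Lu}; we will not need
that theory.)

\begin{stmt}{Lemma (4.3.1)}
There is a graded-commutative DG $W$-algebra $\cA$, vanishing in positive degrees,
such that:
\begin{enumerate}
\item[\rm(i)] $H_i(\cA)=0$ for $i\ne0$.
\item[\rm(ii)] $\cA$ is free as a graded $W$-module, and
$\overline\cA:=R\otimes_W\cA$ is a K-flat $R$-complex.
\item[\rm(iii)] The weight grading extends to a grading of the ring $\cA$ by
non-negative integers, preserved by the differential, with weight-zero part $R$.
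\end{enumerate}
\end{stmt}

\begin{proof}
Put $\cA^{(0)}:=W$. Suppose we have $\cA^{(r)}$, vanishing in positive degrees and
satisfying (ii) and (iii). For each nonzero cycle $\omega\in\cA^{(r)}$ which is
homogeneous for both gradings and has degree $i<0$, take a variable $v_\omega$ of
degree $i+1\le0$ and of the same weight as $\omega$. That weight is positive, by
(iii). Let $\cA^{(r+1)}$ be obtained by adjoining all these variables, as polynomial
variables in even degree and exterior variables in odd degree, with
$dv_\omega=\omega$.

Filter $\cA^{(r+1)}$ by total degree in the new variables. This is an exhaustive
increasing filtration by DG $\cA^{(r)}$-submodules, beginning with $\cA^{(r)}$. It
splits when differentials are ignored, and its subquotients are direct sums of shifts
of $\cA^{(r)}$. K-flatness is preserved by direct sums, degreewise split extensions
and filtered direct limits. So (ii) holds for $\cA^{(r+1)}$, and also for
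$\cA:=\bigcup_r\cA^{(r)}$. Property (iii) is clear, and (i) holds because each cycle of
negative degree in $\cA^{(r)}$ bounds in $\cA^{(r+1)}$.
\end{proof}

Let $A$ be the ring of $0$-cycles of $\cA$. It is a commutative $R$-algebra, and the
inclusion $A\hookrightarrow\cA$ is a quasi-isomorphism. \emph{Let $\bt$ be the image of
$(x_1,\dots,x_\mu)$ in $A$.}

\nextpart{4.4}
In the DG ring $K_n\otimes_RW$, the cycle $c_n$ has degree $j$ and weight $1$. Let
$T_n$ be the cone of left multiplication by $c_n$. Explicitly, with $y$ a symbol of
degree $j+1$ and weight $1$,
\[
T_n:=(K_n\otimes_RW)\oplus y\,(K_n\otimes_RW),\qquad
d(a+ya')=da+c_na'+(-1)^{j+1}y\,da'.
\]
By (4.1.2), the maps $a+ya'\mapsto\pi(a)+y\,\zeta_n\pi(a')$ from $T_{n+1}$ to $T_n$
make $(T_n)$ a tower of right DG $W$-modules.

\begin{stmt}{Proposition (4.4.1)}
For every $i>0$, the tower $(H_i(T_n\otimes_W\cA))_n$ is essentially null.
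\end{stmt}

\begin{proof}
As a tower of $R$-complexes, $T$ is the direct sum of its parts of weight $0$, $1$
and $2$:
\[
T^{(0)}_n=K_n,\qquad T^{(1)}_n=(K_n\otimes_RM')\oplus yK_n,\qquad
T^{(2)}_n=y\,(K_n\otimes_RM').
\]
We first check that \emph{$H_i(T^{(w)})$ is essentially null for $i>0$ and
$w=0,1,2$.}

For $w=0$ this holds because $\bx^n$ is $R$-regular.

The tower $T^{(1)}$ is the cone of the map $(K_n[j])^\zeta\to(K_n\otimes_RM')$ given
by the $c_n$. The source has homology only in degree $j$, and the target has homology
$E_{i+\mu-j}$ in degree $i$. In degree $j$ the induced map is a pro-isomorphism, by
(4.2)(a). The tower $E_{i+\mu-j}$ vanishes for $i>j$, and it is essentially null for
$0<i<j$, by (4.2)(b). This settles $w=1$.

Finally,
\[
H_i(T^{(2)})\cong E^\zeta_{\,i+\mu-2j-1}.
\]
The index on the right is positive because $\mu\ge2j+1$, so (4.2)(c) settles $w=2$.

Now $T^{(2)}\subset T^{(1)}\oplus T^{(2)}\subset T$ is a filtration by towers of DG
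$W$-submodules. Its subquotients are the $T^{(w)}$, on which $W$ acts through $R$. By
(4.3.1)(ii), it induces a filtration of $T\otimes_W\cA$ with subquotients
$T^{(w)}\otimes_R\overline\cA$. So it suffices to show that these three towers have
essentially null homology in positive degrees.

Let $Y:=T^{(w)}$. The complex $Y_n/\tau_{\ge1}Y_n$ is quasi-isomorphic to a complex
vanishing in positive degrees. Since $\overline\cA$ is K-flat and also vanishes in
positive degrees, $(Y_n/\tau_{\ge1}Y_n)\otimes_R\overline\cA$ has no positive
homology. Hence for $i>0$ the map
\[
H_i\bigl((\tau_{\ge1}Y_n)\otimes_R\overline\cA\,\bigr)\to
H_i\bigl(Y_n\otimes_R\overline\cA\,\bigr)
\]
is surjective. The $Y_n$ lie in a fixed finite range of degrees, so by (1.1.1) the
tower $\tau_{\ge1}Y$ is essentially null \emph{in the category $\D(R)$.} It remains
so after the functor $-\otimes_R\overline\cA$ is applied, and the conclusion follows.
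\end{proof}

\begin{proof}[Proof of Theorem \textup{(0.3)(b)}]
Regard $Q_n:=T_n\otimes_W\cA$ as an $A$-complex. It is the cone of the $A$-linear map
\[
c_n\colon(K_n\otimes_R\cA)[j]\to K_n\otimes_R\cA .
\]
The inclusion into $K_n\otimes_R\cA$ of the Koszul complex $K_n\otimes_RA$ on $\bt^n$
is a quasi-isomorphism. Therefore \emph{$Q_n$ is perfect over $A$.} Writing
$\mathsf H_i$ for the tower $(H_i(\bt^n;A))_n$, we also have an exact sequence of
towers
\begin{equation}\tag{4.4.2}
\cdots\to H_{i+1}(Q)\to\mathsf H_{i-j}^\zeta\to\mathsf H_i\to H_i(Q)\to
\mathsf H_{i-j-1}^\zeta\to\cdots
\end{equation}
It shows that the homology of $Q_n$ lies in degrees $0,\dots,\mu+j+1$, and that
$H_0(Q)=(A/\bt^nA)$. By (4.4.1) and (1.1.1), the map $Q\to(A/\bt^nA)$ is a
pro-isomorphism in $\D(A)$. Thus $\bt A$ is pro-perfect.

By (4.4.1) and (4.4.2), the map $\mathsf H_{i-j}^\zeta\to\mathsf H_i$ is a
pro-isomorphism for every $i>0$. If $0<i<2j$ and $i\ne j$, then one or two
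applications of this fact relate $\mathsf H_i$ to a twist of Koszul homology of
negative degree, which is zero. If $i\ge2j$, then two applications show that
$\mathsf H_i$ is pro-isomorphic to the essentially null tower
$(\mathsf H_{i-2j}^\zeta)^\zeta$. So $\Delta(\bt)\subset\{j\}$.

The remaining tower $\mathsf H_j$ is pro-isomorphic to $(A/\bt^nA)^\zeta$, whose
transition map from $m+1$ to $1$ sends $1$ to
$\zeta_1\cdots\zeta_m=z_1\cdots z_{\mu m}$. By (4.3.1)(iii), projection to weight zero
is an $R$-algebra map $A\to R$. It induces a $B$-algebra map $A/\bt A\to B$, and
$z_1\cdots z_{\mu m}\ne0$ in $B$. So $\mathsf H_j$ is not essentially null, and
$\Delta(\bt)=\{j\}$.
\end{proof}

\end{document}
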